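\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Homogeneous right hand side in higher dimensions]{Monge--Amp\`ere equations with a homogeneous right hand side in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strictly convex solutions of $\det D^2u=|x|^\alpha$, $\alpha>0$, near the origin of $\R^n$. In the plane they are $C^{2,\delta}$, by a theorem of Daskalopoulos and Savin. We prove that in dimension three an interior $C^{2,\delta}$ estimate holds if and only if $\alpha<(8+4\sqrt{13})/3$, and that in every dimension it holds for small $\alpha$. For $n\ge4$ and $\alpha>(16+8\sqrt7)/3$ we construct strictly convex solutions which are not $C^2$.
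\end{abstract}
\maketitle

\section{Introduction}

This paper concerns convex Alexandrov solutions of
\begin{equation}\label{eq}
\det D^2u=|x|^\alpha,\qquad x\in B_1\subset\R^n,
\end{equation}
with $\alpha>0$. A strictly convex solution is smooth in the punctured ball. We ask whether its second derivatives are H\"older continuous across the origin.

\smallskip

For $n=2$ the question comes from the Weyl problem for metrics whose Gauss curvature has an isolated zero. Guan \cite{G} and Guan and Sawyer \cite{GS} proved smoothness for smooth right hand sides of this type when one eigenvalue of $D^2u$ stays positive. Without such a hypothesis, Daskalopoulos and Savin \cite{DS} showed that all planar solutions of \eqref{eq} are $C^{2,\delta}$, for every $\alpha>0$. Later work on the Weyl problem includes the $C^{2,1}$ results of Jiang \cite{J} and of Li and Su \cite{LS}, and an example of Jiang and Shi \cite{JS} in which the curvature vanishes to infinite order in one direction and $C^2$ regularity fails.

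Less is known for $n\ge3$, where strict convexity has to be assumed because of Pogorelov's example. Guan, Trudinger and Wang \cite{GTW} obtained $C^{1,1}$ solutions of the Dirichlet problem for $\det D^2u=f$ with $f^{1/(n-1)}\in C^{1,1}$. Rios, Sawyer and Wheeden \cite{RSW} proved smoothness for a class of right hand sides comparable to $|x|^{2m}$, assuming that $u\in C^2$ and that $D^2u$ has rank at least $n-1$. Isolated zeros for the affine invariant equation $\det D^2u=u^q$ were recently described in all dimensions in \cite{JMSTX}. We know of no extension of the theorem of \cite{DS} beyond the plane.

\medskip

Our results involve the two numbers
$$\alpha_*:=\frac{8+4\sqrt{13}}3=7.47\ldots,\qquad \alpha_{**}:=\frac{16+8\sqrt7}3=12.38\ldots$$
The first is a regularity theorem.

\begin{thm}\label{t1}
For each $n\ge4$ there is $\alpha_n>0$ such that the following holds. Assume that $\alpha>0$ and
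\begin{equation}\label{range}
n=2,\qquad\text{or}\qquad n=3,\ \ \alpha<\alpha_*,\qquad\text{or}\qquad n\ge4,\ \ \alpha<\alpha_n .
\end{equation}
Let $u$ be a bounded, strictly convex solution of
$$\det D^2u=g(x)\,|x|^\alpha\quad\text{in }B_1,\qquad g\ge\Lambda^{-1},\quad\|g\|_{C^\gamma(B_1)}\le\Lambda,$$
where $0<\gamma<1$. Then
$$\|u\|_{C^{2,\delta}(B_{1/2})}\le C.$$
Here $\delta>0$ depends on $n,\alpha,\gamma,\Lambda$, and $C$ depends also on $\|u\|_{L^\infty}$ and on the modulus of strict convexity of $u$.
\end{thm}

In dimension three this range of exponents is optimal.

\begin{thm}\label{t2}
Let $n\ge3$, $\alpha\ge\alpha_*$ and $0<\delta<1$. There is a sequence of strictly convex solutions of \eqref{eq} which converges uniformly to a strictly convex solution, and is not bounded in $C^{2,\delta}$ on any neighborhood of the origin. If $\alpha>\alpha_*$, the Hessians are not even equicontinuous there.
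\end{thm}

From dimension four on, the regularity of a single solution can fail.

\begin{thm}\label{t3}
If $n\ge4$ and $\alpha>\alpha_{**}$, then \eqref{eq} has a strictly convex solution which is not $C^2$ in any neighborhood of the origin.
\end{thm}

\medskip

Let us explain where $\alpha_*$ comes from. If $D^2u$ is not small in a direction $e$, then the small sections of $u$ are very thin in this direction, and after an affine rescaling the right hand side is almost independent of $z=x\cdot e$. For such equations $u_{zz}$ is a subsolution of the linearized equation. So at each scale either $\sup u_{zz}$ drops by a fixed factor, or $u$ is close to a split solution $w(x')+z^2/2$. Everything then depends on whether the splitting is stable.

In $\R^3$ the decisive case is $w=c\,r^\beta$, with $r=|x'|$ and $\beta=2+\alpha/2$. The linearized equation has the solution $z\,r^{\rho_*}\cos2\vartheta$, where $\rho_*$ is the exponent which appears in \cite{DS} in the proof that radial behavior is unstable. On a section of height $h$ this solution has size $h^{1/2+\rho_*/\beta}$, which is $o(h)$ exactly when $\alpha<\alpha_*$. In $\R^4$ the solution $z_1z_2\,r^{\rho_*}\cos2\vartheta$ is harmless at the origin, but it creates the unstable mode at every other point of the $z_2$ axis. This leads to Theorem \ref{t3}.

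\medskip

Two remarks on the scope of these statements are in order.

\begin{rem}
Near a nondegenerate zero, a nonnegative $f\in C^3$ has the form $g|x|^2$ in suitable affine coordinates, with $g$ positive and Lipschitz. Hence in $\R^3$ strictly convex solutions of $\det D^2u=f$ are $C^{2,\delta}$ near such zeros. On the other hand, Theorem \ref{t3} applies to the polynomial $f=|x|^{14}$ in $\R^4$.
\end{rem}

\begin{rem}
The constants $\delta$ and $\alpha_n$ come from compactness and are not explicit. For $n\ge4$ the range $\alpha_n\le\alpha<\alpha_*$ is left open. For $n=3$ and $\alpha\ge\alpha_*$ we disprove the estimate, but we do not know whether a single solution can fail to be $C^2$.
\end{rem}

Section \ref{s2} collects the tools we need. Section \ref{s3} treats planar homogeneous solutions and their linearized equations, and Section \ref{s4} treats right hand sides which are independent of one variable. Theorem \ref{t1} is proved in Section \ref{s5}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s6}.

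\section{Preliminaries}\label{s2}

Affine rescalings of \eqref{eq}, and their limits, have the form
\begin{equation}\label{eqq}
\det D^2u=q^{\alpha/2},
\end{equation}
where $q\not\equiv0$ is a nonnegative polynomial of degree at most two. We set $Z:=\{q=0\}$ and $\mu:=q^{\alpha/2}dx$. By John's lemma and the equivalence of norms on quadratic polynomials,
$$\mu(K)\sim|K|\,\sup_Kq^{\alpha/2}$$
for every bounded open convex set $K$. Thus $\mu$ is doubling and satisfies the condition $(\mu_\infty)$ of \cite{CG}. The constants do not depend on $q$, and are uniform for bounded $\alpha$. The same is true of all constants in this section.

Let
$$S_h=S_h(x_0):=\{u<u(x_0)+\nabla u(x_0)\cdot(x-x_0)+h\}$$
be compactly contained in the domain of $u$. We use the following facts from Caffarelli's theory \cite{C1,C2}; see also \cite{Gu}. The first three remain valid if the right hand side is multiplied by a function between $\Lambda^{-1}$ and $\Lambda$.

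\begin{enumerate}
\item[(S1)] There is a linear map $A$ with $AB_1\subset S_h-x_0\subset AB_C$, and $$|S_h|^2\sup_{S_h}q^{\alpha/2}\sim h^n.$$ Subtracting the tangent plane from $h^{-1}u(x_0+Ay)$ gives a \emph{normalized} solution: $u(0)=0$, $\nabla u(0)=0$, $B_1\subset S_1\subset B_C$. The direction of $Ae_n$ can be prescribed.

\item[(S2)] A normalized solution is strictly convex and $C^{1,c}$ in $S_t$ for each $t<1$, with uniform bounds, and $tS_1\subset S_t\subset Ct^cS_1$.

\item[(S3)] If $u$ is normalized, $v=u$ on $\partial S_1$, and the right hand sides of $u$ and $v$ differ by at most $\eps<1$, then $\|u-v\|_{C^1(S_t)}\le C(t)\eps^c$ for $t<1$. This follows from the comparison principle, convexity and (S2).

\item[(S4)] Normalized solutions of \eqref{eqq} defined in $S_{R_j}$, $R_j\to\infty$, have a subsequence converging to an entire solution of \eqref{eqq} with bounded sections. The convergence is locally in $C^1$, and locally in $C^\infty$ outside the set $Z$ of the limit.
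\end{enumerate}

We write $L_u\phi=u^{ij}\phi_{ij}$ and $|\nabla\phi|_u^2=u^{ij}\phi_i\phi_j$. If $\det D^2u=f>0$, then
\begin{equation}\label{diff}
L_uu_n=(\log f)_n,\qquad L_uu_{nn}=u^{ik}u^{jl}u_{ijn}u_{kln}+(\log f)_{nn}.
\end{equation}
Suppose that $q>0$, so that $u$ is smooth. If $q$ is independent of $x_n$ and $u$ is normalized, Pogorelov's estimate (cf. \cite[Section 2]{DS}) gives
\begin{equation}\label{pog}
u_{nn}\le C\quad\text{in }S_{1/2}.
\end{equation}
For any $q>0$, the theorem of Caffarelli and Guti\'errez \cite{CG} says that nonnegative solutions of $L_u\phi=0$ satisfy the Harnack inequality on sections. Consequently bounded solutions satisfy an interior H\"older estimate in normalized sections.

\smallskip

We call $(u,\phi)$ a \emph{limit pair} if $u$ is an entire solution as in (S4) and $(u,\phi)$ is a locally uniform limit of pairs $(u_j,\phi_j)$ with $q_j>0$ and $L_{u_j}\phi_j=0$. This class is closed under affine rescalings and under further limits. The function $\phi$ inherits the H\"older estimate, and is a smooth solution of $L_u\phi=0$ outside $Z$. The cofactor matrices $U_j$ of $D^2u_j$ are divergence free and converge weakly as measures. Hence, if $u\in C^2$,
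\begin{equation}\label{weak}
\int\phi\,U^{kl}\eta_{kl}\,dx=0\qquad\text{for all }\eta\in C_c^\infty(\R^n).
\end{equation}

For sections with a given center, define
$$E(\phi,h):=\inf_{\ell\text{ affine}}\ \sup_{S_h}|\phi-\ell|.$$

\begin{lem}\label{comp}
Let $u_j\to u$ as in {\rm(S4)}, and let $(u_j,\phi_j)$ be smooth pairs as above, or limit pairs. Assume that
$$E(\phi_j,1)=1,\qquad E(\phi_j,R)\le R^\sigma\quad\text{for }1\le R\le R_j.$$
After subtracting affine functions, a subsequence converges to a limit pair $(u,\phi)$ with $E(\phi,1)=1$ and $E(\phi,R)\le R^\sigma$ for all $R\ge1$. The same holds if $E(\phi_j,\cdot)$ is measured on the sections of $u$.
\end{lem}

\begin{proof}
Arrange that $|\phi_j|\le1$ in $S_1$. The best affine approximation in $S_R$ is then bounded by $1+R^\sigma$ in $S_1$. So $\phi_j$ is locally uniformly bounded, and the H\"older estimate applies.
\end{proof}

\noindent\emph{Notation.} Throughout, $\beta:=2+\alpha/2$. The letters $c,C$ stand for positive constants whose value may change. Unless otherwise indicated they depend only on $n$ and $\alpha$.

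\section{Homogeneous solutions in the plane}\label{s3}

By a \emph{homogeneous solution} we mean a solution of $\det D^2w=|x|^\alpha$ in $\R^2$ which is positive outside the origin and homogeneous of degree $\beta$. The next lemma is a version of the monotonicity formula of Collins and Tong \cite{CT}.

\begin{lem}\label{mono}
Let $w$ be an entire solution of \eqref{eqq} in $\R^2$ with $q=|x|^2+c_0$, $c_0\ge0$, and $w(0)=0$, $\nabla w(0)=0$. Then
$$\Theta_w(t):=t^{-2(\beta-1)/\beta}\,\mu(\{x\cdot\nabla w<t\})$$
is nonincreasing. If $c_0=0$, it is constant if and only if $w$ is homogeneous.
\end{lem}

\begin{proof}
Put $\kappa=\beta-1$, $f=q^{\alpha/2}$, $\psi=x\cdot\nabla w$ and $V(t)=\mu(\{\psi<t\})$. The curves $\{\psi=t\}$ are smooth and star-shaped. Let $W$ be the cofactor matrix of $D^2w$. The flux of $W\nabla w$ through $\{\psi=t\}$ is twice the area of $\nabla w(\{\psi<t\})$, that is, $2V$. Also $\operatorname{div}(fx)\le2\kappa f$. So the flux of $X:=\kappa W\nabla w+\kappa^{-1}fx$ is at most $2\beta V$. On the other hand,
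$$X\cdot\nabla\psi=\frac f\kappa\left(\beta^2\psi+|\nabla(\beta w-\psi)|_w^2\right).$$
The coarea formula gives $tV'\le(2\kappa/\beta)V$. If equality holds for all $t$, then $\psi=\beta w$. The converse follows by scaling.
\end{proof}

\begin{prop}\label{down}
Let $w$ be an entire solution of \eqref{eqq} in $\R^2$. Assume that $q$ is minimal at $0$ and that $w(0)=0$, $\nabla w(0)=0$. For any $R_j\to\infty$ there are linear maps $A_j$ such that a subsequence of $R_j^{-1}w(A_jx)$ converges to $|x|^2/2$, or to $|x_1|^{2+\alpha}+x_2^2/2$, or to a homogeneous solution.
\end{prop}

\begin{proof}
If $q$ is constant, this is J\"orgens' theorem. If $D^2q$ has rank one, normalize $S_{R_j}$. In suitable coordinates the limit solves $\det D^2w=c|x_1|^\alpha$. By the theorem of Jin and Xiong \cite{JX}, every entire solution of this equation equals $|x_1|^{2+\alpha}+x_2^2/2$ up to a linear change of variables and an affine function.

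In the remaining case we may take $q=|x|^2+c_0$. By (S2), $x\cdot\nabla w\le w(2x)\le Cw(x)$. So Lemma \ref{mono} gives $\mu(S_t)\le Ct^{2(\beta-1)/\beta}$ for $t\ge1$, with constants that now depend on $w$. Let $d=\sup_{S_t}\sqrt q$. By (S1), $\mu(S_t)\sim td^{\alpha/2}$ and $|S_t|\sim td^{-\alpha/2}$. Hence $d\le Ct^{1/\beta}$ and $|S_t|\ge ct^{2/\beta}$, so $S_t$ is comparable to a disc of radius $t^{1/\beta}$. A subsequence of $R_j^{-1}w(R_j^{1/\beta}x)$ therefore converges. The limit has $c_0=0$ and $\Theta\equiv\Theta_w(\infty)$, so it is homogeneous.
\end{proof}

In polar coordinates $(r,\vartheta)$, write a homogeneous solution as
$$w=c_\beta H^\beta,\qquad H=r\,p(\vartheta),\qquad c_\beta^2\beta^2(\beta-1)=1.$$
The equation becomes
\begin{equation}\label{ode}
p''+p=p^{1-2\beta}.
\end{equation}
Its positive $2\pi$-periodic solutions were classified by Andrews \cite{A}: \emph{besides $p\equiv1$ there is, up to rotation, one solution of least period $2\pi/k$ for each integer $k$ with $3\le k<\sqrt{2\beta}$, and there are no others.}

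In the coordinates $(H,\vartheta)$ we have
\begin{equation}\label{metric}
D^2w=c_\beta\beta H^{\beta-2}\left[(\beta-1)\,dH^2+H^2p^{-2\beta}d\vartheta^2\right]
\end{equation}
and $d\mu=H^{2\beta-3}p^{2-2\beta}dH\,d\vartheta$. Since $L_w$ is the Laplacian of this metric with respect to the measure $\mu$, it is a constant multiple of
$$H^{-\beta}\left[(H\partial_H)^2+(\beta-2)H\partial_H+(\beta-1)p^{2\beta-2}\partial_\vartheta(p^2\partial_\vartheta)\right].$$
Thus $H^\rho\zeta(\vartheta)$ solves $L_w\phi=0$ when
\begin{equation}\label{SL}
-(p^2\zeta')'=\lambda\,p^{2-2\beta}\zeta,\qquad\rho^2+(\beta-2)\rho=(\beta-1)\lambda.
\end{equation}
For $\lambda\ge0$ one root $\rho$ is negative. We call the other one $\rho(\lambda)$ and set $\rho_*:=\rho(4)$. Substituting $\beta/2$ and $\beta/2-1$ for $\rho$, we find
\begin{equation}\label{thr}
\begin{split}
\rho_*>\beta/2&\iff3\alpha^2-16\alpha-48<0\iff\alpha<\alpha_*,\\
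\rho_*<\beta/2-1&\iff3\alpha^2-32\alpha-64>0\iff\alpha>\alpha_{**},
\end{split}
\end{equation}
and $\rho_*=\beta/2$ only at $\alpha=\alpha_*$. Linear functions correspond to $\zeta=\cos\vartheta/p$ and $\sin\vartheta/p$, which have two zeros. So the $2\pi$-periodic eigenvalues of \eqref{SL} are
$$0=\lambda_0<\lambda_1=\lambda_2=1<\lambda_3\le\cdots.$$

\begin{lem}\label{gap}
If $\alpha<12$, then $\lambda_3\ge4$ for every homogeneous solution.
\end{lem}

\begin{proof}
For $p\equiv1$ we have $\lambda_3=4$. Otherwise $p$ has least period $2\pi/3$, and $2\beta>9$. After a rotation, $p$ is even and $p'\neq0$ in $I=(0,\pi/3)$. Let $\bar\lambda$ be the least positive $2\pi/3$-periodic eigenvalue.

We claim that $\bar\lambda\ge2\beta$. (This is closely related to the monotonicity of the period proved in \cite{A}.) The eigenfunction $\zeta$ can be taken odd or even. If it is odd, it is a Dirichlet eigenfunction on $I$. The first of these is $p'/p$, with eigenvalue $2\beta$. If it is even, then $\chi=p^2\zeta'$ is a Dirichlet eigenfunction on $I$ of $-p^2(p^{2\beta-2}\chi')'=\bar\lambda\chi$. By \eqref{ode}, the function $\chi_0=p^{(1-2\beta)/3}p'$ satisfies
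$$-p^2(p^{2\beta-2}\chi_0')'=\left[2\beta+\tfrac49(2\beta-1)(\beta-2)\,p^{2\beta-2}p'^2\right]\chi_0 .$$
Since $\chi_0\ne0$ in $I$, the claim follows from Sturm's comparison theorem.

We now use Floquet theory for the period $2\pi/3$ (see \cite{E}). The second spectral band is parametrized by the rotation number $\omega\in(3/2,3)$. At $\lambda=\lambda(\omega)$ there is a nonvanishing solution $\zeta=e^{i\omega\vartheta}\eta$, with $\eta$ of period $2\pi/3$, whose argument increases by $2\pi\omega$ over $[0,2\pi]$. Moreover $\lambda(2)=\lambda_3$ and $\lambda(3^-)=\bar\lambda$. The quantity $J=p^2|\zeta|^2(\arg\zeta)'$ is constant in $\vartheta$. Integrating over $[0,2\pi]$, first order perturbation theory and the equation give
$$\lambda'(\omega)\int p^{2-2\beta}|\zeta|^2=4\pi J,\qquad\lambda(\omega)\int p^{2-2\beta}|\zeta|^2=\int p^2|\zeta'|^2\ge2\pi\omega J.$$
So $\lambda(\omega)/\omega^2$ is nonincreasing, and $\lambda_3\ge\frac49\bar\lambda\ge\frac89\beta>4$.
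\end{proof}

For the examples we need a bound in the opposite direction. We call a function on $\R^2$ \emph{square symmetric} if it is invariant under the symmetries of $[-1,1]^2$. The next lemma is essentially the planar case of an inequality of Milman \cite{M}.

\begin{lem}\label{upper}
Let $w$ be a square symmetric homogeneous solution. Possibly after rotating $w$ by $\pi/4$, the first Dirichlet eigenvalue of \eqref{SL} on $(0,\pi/2)$ is at most $4$.
\end{lem}

\begin{proof}
The function $\xi=e^{i\vartheta}/p$ solves \eqref{SL} with $\lambda=1$. Multiplying by $\xi\bar\xi^2$ and integrating over the circle,
$$\int p^{2-2\beta}|\xi|^4=\int p^2\left(2|\xi|^2|\xi'|^2+\bar\xi^2\xi'^2\right)\ge\frac14\int p^2|(\xi^2)'|^2.$$
So one of $\sin2\vartheta/p^2$ and $\cos2\vartheta/p^2$ has Rayleigh quotient at most $4$. By symmetry it has the same quotient on each of its nodal intervals.
\end{proof}

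\section{Right hand sides independent of one variable}\label{s4}

The goal of this section is the following estimate.

\begin{prop}\label{main}
Assume \eqref{range}. Let $u$ be a normalized solution of \eqref{eqq}, with $q>0$ independent of $x_n$. Then, for some $\delta_0=\delta_0(n,\alpha)\in(0,1/2)$,
$$E(u_n,h)\le Ch^{\frac12+\delta_0}\qquad\text{for }h\le1/4.$$
\end{prop}

We start with a Liouville theorem for the \emph{model solutions}
$$P(x',z)=w(x')+\tfrac12|z|^2,\qquad(x',z)\in\R^k\times\R^{n-k},$$
where $k=0$, or $k=1$ and $w=|x_1|^{2+\alpha}$, or $k=2$ and $w$ is a homogeneous solution. By homogeneity, outside $Z$ we have
\begin{equation}\label{LP}
L_PP=n,\qquad|\nabla P|_P^2\le2P.
\end{equation}

\begin{lem}\label{liou}
Let $P$ be a model solution and $(P,\phi)$ a limit pair with
$$E(\phi,R)\le R^\sigma\quad\text{for }R\ge1,\qquad\frac12<\sigma<\frac12+\frac1{2+\alpha}.$$
Then $\phi=\phi_0(x')+\xi\cdot z$ for a constant vector $\xi$. If $k\le1$, or if $k=2$, $\alpha<12$ and $\sigma<\rho_*/\beta$, then $\phi$ is affine.
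\end{lem}

\begin{proof}
Since $S_{tR}\subset t^{1/2}S_R$ for $t\ge1$, comparing the affine approximations at dyadic heights gives $|\phi|\le C(1+P)^\sigma$, with $C$ depending on $\phi$.

We first show that $\phi$ is affine in $z$. For this we may mollify in $z$. Then $\phi$ and its $z$-derivatives are continuous and solve the equation outside $Z$. If $k=1$, then \eqref{weak} reads $\phi_{11}+c|x_1|^\alpha\Delta_z\phi=0$, so they are also $C^1$.

We use a Bernstein argument, as in \cite[Section 2]{DS}. For a unit vector $e$ in the $z$ variables, \eqref{LP} gives in $S_1\setminus Z$
$$L_P\left((1-P)^2\phi_e^2\right)\ge-(2n+12)\phi_e^2,\qquad L_P(\phi^2)\ge2\phi_e^2 .$$
So $F=(1-P)^2\phi_e^2+(n+6)\phi^2$ is a subsolution there. The set $Z$ does not obstruct the maximum principle. Indeed, $F+\eps|x_1|$ if $k=1$, and $F-\eps H^{2-\beta}$ if $k=2$, are subsolutions which cannot have an interior maximum on $Z$. After rescaling we obtain
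$$\sup_{S_{R/2}}|\nabla_z\phi|\le CR^{-1/2}\sup_{S_R}|\phi|.$$
Apply this twice and let $R\to\infty$. As $\sigma<1$, we get $D_z^2\phi=0$.

Thus $\phi=\phi_0(x')+\phi_1(x')\cdot z$, where $L_w\phi_0=0$, $L_w\phi_1=0$ and
$$|\phi_0|\le C(1+w)^\sigma,\qquad|\phi_1|\le C(1+w)^{\sigma-1/2}=o(|x'|)\quad\text{at infinity}.$$
If $k=1$, both functions are affine by \eqref{weak}, so $\phi_1$ is constant. If $k=2$, expand them in the eigenfunctions of \eqref{SL}. The $i$-th coefficient is bounded at the origin, so it is a multiple of $H^{\rho(\lambda_i)}$. Hence $\phi_1$ is constant. Under the last hypothesis, Lemma \ref{gap} shows that only $i\le2$ can occur in $\phi_0$.
\end{proof}

Set $M(h):=\sup_{S_h}u_{nn}$. The next lemma says that solutions of the linearized equation improve as long as $M$ is almost constant. Its proof uses the blow-up scheme of L.~Simon \cite{S}.

\begin{lem}\label{key}
For a suitable choice of $\alpha_n$, and under \eqref{range}, there are $\sigma>1/2$, $\eta>0$ and $C$ with the following property. Let $u$ solve \eqref{eqq} in $S_2$, with $q>0$ independent of $x_n$, and let $L_u\phi=0$ there. If $h<1$ and $M(1)\le(1+\eta)M(h)$, then
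$$E(\phi,h)\le Ch^\sigma E(\phi,1).$$
\end{lem}

\begin{proof}
Let first $n\le3$. Fix $\frac12<\sigma<\sigma'<\frac12+\frac1{2+\alpha}$. If $n=3$, require also $\sigma'<\rho_*/\beta$, which is possible by \eqref{thr}.

\smallskip
\noindent\emph{Step 1: blow-up.} Suppose that the statement fails for $\eta=1/j$ and $C=j$. In the $j$-th counterexample, let $h_j$ maximize $t^{-\sigma}E(\phi,t)$ over $[h,1]$. Then $h_j^{-\sigma}\ge j$. Normalize $S_{h_j}$, keeping the direction $e_n$, and divide $\phi$ by $E(\phi,h_j)$. By Lemma \ref{comp} the resulting $(u_j,\phi_j)$ converge to a limit pair with
\begin{equation}\label{grow}
E(\phi,1)=1,\qquad E(\phi,R)\le R^\sigma\quad\text{for }R\ge1.
\end{equation}
By \eqref{pog} and the normalization, we may assume that $M_j(1)\to M\in(0,\infty)$. By hypothesis $M_j(R)\to M$ for each $R\ge1$.

\smallskip
\noindent\emph{Step 2: the limit splits.} Suppose that $u_{nn}<M-2\eps$ on a closed ball $B$ disjoint from $Z$. Take $R$ with $B\cup S_1\subset S_{R/2}$. In the section $S_R$ of $u_j$ with $B$ removed, solve $L_{u_j}\chi_j=0$, with $\chi_j=\eps$ on $\partial B$ and $\chi_j=0$ on $\partial S_R$. By \eqref{diff} and the maximum principle, $M_j(R)-\partial_{nn}u_j\ge\chi_j$ for large $j$. The operators are uniformly elliptic near $B$, so $\chi_j\ge\eps/2$ in a fixed neighborhood of $\partial B$. A Harnack chain gives $\chi_j\ge c>0$ in $S_1\setminus B$, with $c\le\eps$ independent of $j$. Thus $M_j(1)\le M_j(R)-c$, which is impossible.

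So $u_{nn}=M$ outside the null set $Z$. As $u_{nn}$ is bounded,
$$u=a(x')+x_nb(x')+Mx_n^2/2,\qquad x'\in\R^{n-1}.$$
This is convex in $x'$ for all $x_n\in\R$, hence $b$ is affine. After an affine change of $x_n$ we have $u=w(x')+x_n^2/2$, where $w$ is an entire solution of an equation \eqref{eqq} in $\R^{n-1}$.

\smallskip
\noindent\emph{Step 3: blow-down.} Move the center of the sections to a minimum point of $q$. Large sections with different centers are comparable, so $R^{-\sigma'}E(\phi,R)$ is positive for large $R$ and tends to zero. Let $R_j$ maximize it over $[j,\infty)$, and rescale at height $R_j$. The rescalings of $u$ converge to a model solution. This is clear if $n=2$, and follows from Proposition \ref{down} if $n=3$. Lemma \ref{comp} yields a limit pair on this model which satisfies \eqref{grow} with $\sigma'$ in place of $\sigma$. This contradicts Lemma \ref{liou}.

\smallskip
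Now let $n\ge4$ and take $\sigma=3/4$. If no $\alpha_n$ exists, Step 1 can be carried out with exponents tending to zero, since the constants of Section \ref{s2} are uniform. The normalized right hand sides then converge to a positive constant, almost everywhere and locally boundedly. So $u$ is a quadratic polynomial, by the J\"orgens--Calabi--Pogorelov theorem. The identity \eqref{weak} still passes to the limit, and shows that $\phi$ is harmonic after a linear change of variables. By \eqref{grow} it is not affine and has subquadratic growth, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By \eqref{diff}, $L_uu_n=0$. Put $\omega(h)=h^{-1/2}E(u_n,h)$. If $ae_n\in\partial S_h$, $a>0$, then $|u_n|\le Ch/a$ in $S_h$ and $h\le M(h)a^2/2$. With \eqref{pog} this gives
$$\omega(h)\le CM(h)^{1/2}\le C.$$
Fix $\theta$ with $C\theta^{\sigma-1/2}\le1/2$, where $C$ is the constant of Lemma \ref{key}. By that lemma, for each $h\le1/4$ either
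$$\omega(\theta h)\le\omega(h)/2,$$
or else
$$M(\theta h)\le M(h)/(1+\eta)\quad\text{and, trivially,}\quad\omega(\theta h)\le\theta^{-1/2}\omega(h).$$
If the second case occurs at $N'$ of the first $N$ heights $\theta^i/4$, then
$$\omega(\theta^N/4)\le C\min\left\{(1+\eta)^{-N'/2},\ 2^{N'-N}\theta^{-N'/2}\right\}.$$
For a small $c$, the first term is exponentially small in $N$ when $N'\ge cN$, and the second one is when $N'\le cN$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

In this section exponents may depend on $n,\alpha,\gamma,\Lambda$, and other constants on all the data of the theorem. Fix $x_0\in B_{1/2}$ and a unit vector $e$. For small $h$ the section $S_h=S_h(x_0)$ is compactly contained in $B_1$ and has diameter at most $Ch^c$. Define $a(h)>0$ and $d(h)$ by
$$x_0+a(h)e\in\partial S_h,\qquad d(h)=\sup_{S_h}|x|.$$
Since $|S_h|\le Cd^n$, (S1) gives
$$d(h)\ge ch^{\frac n{2n+\alpha}}=ch^{\frac12-2\eps_0},\qquad\eps_0:=\frac{\alpha}{4(2n+\alpha)}.$$

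\noindent\emph{Step 1: thin directions.} Assume that
\begin{equation}\label{thin}
a(h)\le h^{\frac12-\eps_0}.
\end{equation}
Let $\tilde u$ be the normalization in $S_h$, with $Ae_n$ parallel to $e$. Then $|Ae_n|\sim a(h)\le Ch^{\eps_0}d(h)$, and
$$\det D^2\tilde u=c_h\,g(x_0+Ay)\left|\frac{x_0+Ay}{d(h)}\right|^\alpha,\qquad c_h\sim1.$$
Replace $g$ by $g(x_0)$, set $y_n=0$, and add $h$ to the resulting quadratic polynomial. This changes the right hand side by at most $Ch^c$, and the new one has the form $q^{\alpha/2}$ with $q>0$ independent of $y_n$. Let $v$ be the corresponding solution with the boundary values of $\tilde u$. By (S3), $\|\tilde u-v\|_{C^1(S_{3/4})}\le Ch^{c_0}$ for some $c_0>0$.

Hence, for $t\ge Ch^{c_0}$, the section of $\tilde u$ of height $t$ lies between the sections of $v$ of heights $t/2$ and $2t$. Applying \eqref{pog} and Proposition \ref{main} to $v$, we obtain for $Ch^{c_0}\le t\le c$
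\begin{align}
a(th)&\ge c\,t^{1/2}a(h),\label{a1}\\
E(u_e,th)&\le C\frac h{a(h)}\left(t^{\frac12+\delta_0}+h^{c_0}\right).\label{a2}
\end{align}

\noindent\emph{Step 2: the width of the sections.} We claim that for every $\eps>0$,
\begin{equation}\label{width}
a(h)\ge c_\eps h^{\frac12+\eps}.
\end{equation}
Put $b(h)=h^{-1/2}a(h)$, and fix $t$ so small that $t^\eps$ is less than the constant in \eqref{a1}. Let $h$ be small depending on $t$. If $b(h)\le1$, then \eqref{thin} holds and $b(th)\ge t^\eps b(h)$. If $b(h)\ge1$, then $b(th)\ge t^{1/2}$ by convexity. At the initial height, $b$ is bounded below because $u$ is locally Lipschitz. Iteration gives \eqref{width}.

\smallskip
\noindent\emph{Step 3: conclusion.} Take $t=h^{c_1}$ with $c_1=\min\{c_0/2,\eps_0\}$. Then
$$E(u_e,th)\le C_\eps h^{\frac12-\eps}\,t^{\frac12+\delta_0}.$$
Under \eqref{thin} this follows from \eqref{a2} and \eqref{width}. Otherwise it holds because the oscillation of $u_e$ in $S_{h/2}$ is at most $Ch/a(h)\le Ch^{1/2}t$. Choosing $\eps=c_1\delta_0/2$, we find $\delta_1>0$ such that $E(u_e,s)\le Cs^{1/2+\delta_1}$ for all small $s$.

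Since \eqref{width} holds in every direction, $S_s$ contains the ball of radius $c_\eps s^{1/2+\eps}$ about $x_0$. With $\eps=\delta_1/2$ we obtain $\delta>0$ such that
$$\inf_{\ell\text{ affine}}\ \sup_{B_r(x_0)}|u_e-\ell|\le Cr^{1+\delta}$$
for all small $r$, all $x_0\in B_{1/2}$ and all $e$. This is the asserted $C^{2,\delta}$ estimate. \qed

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s6}

Let $n\ge3$ and write $x=(x',z)\in\R^2\times\R^{n-2}$. By Andrews' theorem there are finitely many square symmetric homogeneous solutions. Let $w$ be one of them for which the constant $\Theta_w$ is largest, rotated as in Lemma \ref{upper}. The first Dirichlet eigenfunction $\zeta$ on $(0,\pi/2)$ gives a solution
$$\Phi=H^\rho\zeta(\vartheta),\qquad0<\rho\le\rho_*,$$
of $L_w\Phi=0$ which is positive in the first quadrant. We set
$$P=w(x')+\tfrac12|z|^2,\qquad K_t=\{P<t\},$$
$$T_t(x',z)=(t^{1/\beta}x',t^{1/2}z),\qquad v_t=t^{-1}v\circ T_t .$$
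In this section a subscript $t$ always denotes this rescaling. We consider solutions of
\begin{equation}\label{eqb}
\det D^2v=\left(|x'|^2+|b_1z+b_0|^2\right)^{\alpha/2}\quad\text{in }K_1,\qquad v(0)=0,\quad\nabla v(0)=0,
\end{equation}
with $b_1\in\R$ and $b_0\in\R^{n-2}$. This class is preserved by $v\mapsto v_t$. Put
$$b(v):=|b_0|+|b_1|,\qquad d(v):=\sup_{K_1}|v-P|.$$
As $b(v)+d(v)\to0$ we have $v\to P$ locally in $C^1(K_1)$, and locally in $C^\infty$ outside $\{x'=0\}$.

The first lemma says that a symmetric solution cannot move away from $P$ as long as it is almost quadratic in $z$.

\begin{lem}\label{stay}
For every $\eps>0$ there is $\eta\in(0,\eps)$ with the following property. Let $v$ solve \eqref{eqb}, with $v(-x',z)=v(x',z)$ and $v(\cdot,0)$ square symmetric. Assume that $d(v)\le\eta$, and that for all $t\in[h,1]$
\begin{equation}\label{quad}
b(v_t)\le\eta,\qquad|\nabla_zv_t(x',z)-\nabla_zv_t(x',0)-z|\le\eta\quad\text{in }K_{1/2}.
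\end{equation}
Then $d(v_t)\le\eps$ for all $t\in[h,1]$.
\end{lem}

\begin{proof}
We may take $\eps$ small. Consider counterexamples with $\eta\to0$, and in each the largest $t$ with $d(v_t)=\eps$. Then $t\le\eta/\eps\to0$. A subsequence of the $v_t$ converges to an entire solution $\bar v$ of $\det D^2\bar v=|x'|^\alpha$ with
$$d(\bar v)=\eps,\qquad|\bar v-P|\le\eps R\quad\text{in }K_R\text{ for }R\ge1.$$
By \eqref{quad}, $\bar v=a(x')+z\cdot\xi(x')+|z|^2/2$. Convexity forces $\xi$ to be affine. It is also even and vanishes at $0$, so $\xi=0$. Thus $a$ is a square symmetric entire solution of $\det D^2a=|x'|^\alpha$.

The sections of $a$ at $0$ are comparable to discs, so $a\sim|x'|^\beta$ by (S1). By Lemma \ref{mono}, its blow-up and blow-down limits are square symmetric homogeneous solutions. There are finitely many of these, so for small $\eps$ the blow-down is $w$. By the choice of $w$,
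$$\Theta_a(0^+)\le\Theta_w=\Theta_a(\infty).$$
Hence $\Theta_a$ is constant and $a=w$. This contradicts $d(\bar v)=\eps$.
\end{proof}

We now define the examples. For $m\in\{1,2\}$ with $m\le n-2$, let
$$Q=x_1x_2\,z_1\cdots z_m,\qquad W_m=\{x_1,x_2,z_1,\dots,z_m>0\}.$$
For small $\tau>0$ and $0\le s\le\tau^2$, the set
$$\Omega=\{x\in K_3:\ P+\tau|x|^2+sQ<2\}$$
is convex. Let $u$ be the solution of
\begin{equation}\label{ex}
\det D^2u=\left(|x'|^2+\tau^2|z|^2\right)^{\alpha/2}\quad\text{in }\Omega
\end{equation}
which is constant on $\partial\Omega$ and vanishes at $0$. It is strictly convex, and smooth outside the origin. The function $\tau^{2(n-2)/n}u(x',z/\tau)$ solves \eqref{eq} near the origin, and a dilation brings it to $B_1$. So it suffices to prove the two theorems for \eqref{ex} with a fixed $\tau$.

By uniqueness, $u$ is invariant under every combination of a symmetry of the square and of sign changes of the $z_i$ that preserves $Q$. In particular $\nabla u(0)=0$, $u$ is even in $x'$, and $u(\cdot,z)$ is square symmetric when $z_1=0$. Also $b(u_t)=\tau t^{1/2-1/\beta}$, and $d(u)\to0$ as $\tau\to0$. Define
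$$\cD u(x):=u(x_1,x_2,z)-u(-x_1,x_2,z).$$
By the symmetries, $\cD u=0$ on $\partial W_m$. If $s>0$, the reflection in $x_1$ maps $\bar\Omega\cap W_m$ into $\Omega$, so $\cD u>0$ on $\partial\Omega\cap W_m$. The comparison principle and the strong maximum principle give
\begin{equation}\label{pos}
\cD u>0\quad\text{in }\Omega\cap W_m,\qquad\text{if }s>0.
\end{equation}

When $u$ is even in $z$, the model $P$ is stable at the origin.

\begin{lem}\label{even}
Assume that $m=2$ or $s=0$. Then $\sup_{0<t\le1}d(u_t)\to0$ as $\tau\to0$.
\end{lem}

\begin{proof}
In both cases $u(x',-z)=u(x',z)$.

\smallskip
\noindent\emph{Claim.} There are $\theta,\eps_1\in(0,1)$ as follows. Let $v$ solve $\det D^2v=(|x'|^2+b^2)^{\alpha/2}$ and be smooth in $K_{1/2}$, with $0<b\le\eps_1$ and $|v-P|\le\eps_1$. If $L_v\phi=0$ and $\phi$ is bounded and odd in $z$, then
$$\inf_\xi\sup_{K_{\theta/2}}|\phi-\xi\cdot z|\le\tfrac12\theta^{1/2}\sup_{K_{1/2}}|\phi|.$$

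To see this, measure $E$ on the sets $K_t$. For odd $\phi$ the best affine approximation can be taken of the form $\xi\cdot z$. Fix $\sigma$ as in Lemma \ref{liou}. Suppose that the claim fails for $\theta=1/i$ and $\eps_1=1/i^2$, and let $t_i$ maximize $t^{-\sigma}E(\phi,t)$ over $[\theta/2,1/2]$. Then $t_i\to0$ because $\sigma>1/2$, and $v_{t_i}\to P$ because $\eps_1/t_i\to0$. Lemma \ref{comp} gives a limit pair $(P,\phi)$ which satisfies \eqref{grow}, with $\phi$ odd in $z$. By Lemma \ref{liou}, $\phi=\xi\cdot z$, a contradiction.

\smallskip
Now fix $\eps<\min\{\eps_1/2,1/8\}$, and suppose that $d(u_t)\le\eps$ for $t\in[h,1]$. Let
$$F(t):=\inf_B\sup_{K_{1/2}}|\nabla_zu_t-Bz|_\infty,$$
the infimum being over matrices $B$. For $t\in[h,1]$, let $v$ solve the equation of the claim in $\{u_t<3/4\}$, with $b=b(u_t)$ and the boundary values of $u_t$. Then $v$ is even in $z$, and $\|v-u_t\|_{C^1(K_{1/2})}\le Cb^c$ by (S3). Applying the claim to the components of $\nabla_zv-Bz$, we get for small $\tau$
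$$F(\theta t)\le\tfrac12F(t)+C\left(\tau t^{1/2-1/\beta}\right)^c .$$
So the sum of $F(\theta^i)$ over $\theta^i\ge\theta h$ is at most $2F(1)+C\tau^c$. The optimal matrices at consecutive heights differ by at most $C(F(\theta^i)+F(\theta^{i+1}))$, and $\nabla_zu\to z$ in $K_{1/2}$ as $\tau\to0$. Therefore
$$\sup_{h\le t\le1}\ \sup_{K_{1/2}}|\nabla_zu_t-z|\to0\qquad\text{as }\tau\to0,$$
uniformly in $h$. For small $\tau$, Lemma \ref{stay} improves our assumption to $d(u_t)\le\eps/2$ on $[h,1]$. By continuity in $h$ it holds on all of $(0,1]$.
\end{proof}

Next we show that $\cD v$ cannot decay much faster than $\Phi z_1\cdots z_m$, whose degree with respect to $T_t$ is
$$\sigma_m:=\frac\rho\beta+\frac m2 .$$

\begin{lem}\label{wedge}
Let $0<\nu<1$ and $y\in W_m\cap K_{1/2}$. There are $\eps,c,C$, depending also on $\nu$ and $y$, with the following property. If $v$ solves \eqref{eqb}, $\cD v\ge0$ in $W_m\cap K_1$, and $b(v_t),d(v_t)\le\eps$ for $t\in[h,1]$, then
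$$\cD v(T_ty)\ge c\,t^{\sigma_m+\nu}\,\cD v(y)\qquad\text{for }Ch\le t\le1.$$
\end{lem}

\begin{proof}
In $W_m$ consider
$$\Psi:=P^\nu\Psi_0-\eps'P^{\nu+\sigma_m/2}\,\Psi_0^{1/2},\qquad\Psi_0:=\Phi z_1\cdots z_m .$$
The function $\Psi$ has degree $\sigma_m+\nu$. We have $L_P\Psi_0=0$ and $P^{ij}P_i\,\partial_j\Psi_0=(\frac\rho{\beta-1}+m)\Psi_0$. Using \eqref{LP} and $n\ge3$, we find on $\{P=1\}$
$$L_P(P^\nu\Psi_0)\ge\nu\Psi_0,\qquad-L_P\left(P^{\nu+\sigma_m/2}\Psi_0^{1/2}\right)\ge\Psi_0^{1/2}\left(\tfrac14|\nabla\log\Psi_0|_P^2-C\right).$$
By \eqref{metric},
$$|\nabla\log\Psi_0|_P^2\ge\frac cw\left(1+\frac{\zeta'^2}{\zeta^2}\right)+\sum_{i\le m}z_i^{-2},$$
which tends to infinity as $\Psi_0\to0$ on $\{P=1\}$. So we can fix $\eps'$ small such that $L_P\Psi>0$ in $W_m$ and $\Psi(y)>0$.

The set $\Gamma=\{x\in W_m:\Psi\ge0,\ P=1/2\}$ is a compact subset of $W_m$. The function $\cD v$ is a difference of two solutions of the same equation, so it solves a linear equation $a^{ij}(\cD v)_{ij}=0$. For small $\eps$, after rescaling by $T_t$ with $t\in[h,1]$, the coefficients are as close as we like to $P^{ij}$ on $\Gamma$. Hence $a^{ij}\Psi_{ij}>0$ in
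$$G:=\{x\in W_m:\ \Psi>0,\ h/2<P<1/2\}.$$
The classical Harnack inequality on compact subsets of $W_m\cap K_1$ gives $\cD v\ge c\,\cD v(y)$ on $\Gamma$. By the maximum principle,
$$\cD v\ge c\,\cD v(y)\left(\Psi-Ch^{\sigma_m+\nu}\right)\quad\text{in }G.$$
Evaluating at $T_ty$ proves the lemma.
\end{proof}

In the two proofs below, $\nu$ and the points $y$ are fixed first. Then $\eps$ is given by Lemma \ref{wedge}, $\eta$ by Lemma \ref{stay}, and finally $\tau$ is taken small. Since $\cD P=0$, we always have
\begin{equation}\label{triv}
\cD v(T_ty)\le2t\,d(v_t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $m=1$ and $y\in W_1\cap K_{1/2}$. By \eqref{thr}, $\sigma_1\le1$, with strict inequality if $\alpha>\alpha_*$. Choose $\nu<1-\sigma_1$ if $\alpha>\alpha_*$, and $\nu<\delta/(4\beta)$ if $\alpha=\alpha_*$. Write $u^s$ for the solution of \eqref{ex}. By Lemma \ref{even}, fix $\tau\le\eta$ with $d(u_t^0)\le\eta/4$ for all $t$. As $s\to0$, $u^s\to u^0$ uniformly in $K_1$.

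Suppose that along a sequence $s\to0^+$ the Hessians $D^2u^s$ are equicontinuous near the origin. Then $u^s\to u^0$ in $C^2$ there. The bound on $d(u_t^0)$ gives $|D_z^2u^0(0)-I|\le\eta/4$. So we can fix $t_0$, and then $s>0$, such that $v:=u^s_{t_0}$ satisfies
$$d(v)\le\eta,\qquad|D_z^2v-I|\le\eta\quad\text{in }K_1 .$$
By Lemma \ref{stay}, $d(v_t)\le\eps$ for all $t\le1$. By Lemma \ref{wedge} and \eqref{pos},
\begin{equation}\label{low}
\cD v(T_ty)\ge c\,t^{\sigma_1+\nu}\qquad\text{for all }t\le1,
\end{equation}
with constants that from now on depend on $v$. If $\alpha>\alpha_*$, this contradicts \eqref{triv}.

Let $\alpha=\alpha_*$, and suppose that the sequence is bounded in $C^{2,\delta}$ near the origin. Then \eqref{low} holds, and we may assume that $v\in C^{2,\delta}(K_1)$. So $\partial_{z_1}^2v_t$ oscillates by at most $Ct^{\delta/\beta}$ in $K_1$. Consider the connected set
$$N:=\{x\in K_{1/2}:\ w(x')>w(y')/2\}.$$
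If $\eps$ was chosen small, then near $\bar N$ the functions $v_t$ are uniformly convex, with uniformly bounded derivatives of all orders. By interpolation, $|D^2\partial_{z_1}^2v_t|\le Ct^{\delta/(2\beta)}$ in $N$. The right hand side $f$ of $v_t$ satisfies $|\partial_{z_1}^2\log f|\le Ct^{1-2/\beta}$ there. Now \eqref{diff} gives
$$|D^2\partial_{z_1}v_t|\le Ct^{\delta/(4\beta)}\quad\text{in }N.$$
So $\partial_{z_1}v_t$ is within $Ct^{\delta/(4\beta)}$ of an affine function in $N$. It is even in $x'$, and odd under $(x_1,z_1)\mapsto(-x_1,-z_1)$. By averaging, the affine function can be taken to be a multiple of $z_1$.

By the same symmetry, $\cD v_t(y)$ is the integral of $\partial_{z_1}v_t$ over the segment in $N$ which joins $y$ to its reflection in $\{z_1=0\}$. Hence $\cD v(T_ty)\le Ct^{1+\delta/(4\beta)}$, which contradicts \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
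Take $m=2$ and $s=\tau^2$. By \eqref{thr} we can choose $\nu$ with
\begin{equation}\label{nu}
\rho+1-\beta/2+\beta\nu<0.
\end{equation}
Let $\bar x$ be the point with $z_2=2$ and all other coordinates zero. Then $\bar x+K_1\subset K_6$ and $\bar x+(W_1\cap K_1)\subset W_2$. Fix $y\in W_1\cap K_{1/2}$, and set $\bar y:=T_{1/16}(\bar x+y)\in W_2\cap K_{1/2}$. We use Lemma \ref{wedge} both for $(W_1,y)$ and for $(W_2,\bar y)$.

For small $r>0$, rescale $u$ around the point $T_{r^2}\bar x$ of the $z_2$ axis:
$$v(x):=u_{r^2}(\bar x+x)-u_{r^2}(\bar x)-\nabla u_{r^2}(\bar x)\cdot x .$$
The subtracted affine function does not depend on $x'$. So $v$ has the symmetries required in Lemma \ref{stay}, and $\cD v\ge0$ in $W_1\cap K_1$ by \eqref{pos}. The same recentering leaves $P$ unchanged. Hence, by Lemma \ref{even}, we can fix $\tau\le\eta/3$ such that
$$d(u_t)\le\eta/2\quad\text{for all }t\le1,\qquad d(v)\le\eta\quad\text{for all }r\le1/4.$$
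Lemma \ref{wedge}, applied to $u$ in $W_2$, gives
\begin{equation}\label{first}
\cD v(y)=r^{-2}\,\cD u(T_{16r^2}\bar y)\ge c\,r^{2\rho/\beta+2\nu}.
\end{equation}
Here and below the constants depend on $u$ but not on $r$, and $c>0$ by \eqref{pos}.

Suppose that $u$ is $C^2$ near the origin. Then $|D_z^2u(0)-I|\le\eta/2$, so $|D_z^2v-I|\le\eta$ in $K_1$ for small $r$. Moreover
$$b(v_t)=\tau(r^2t)^{\frac12-\frac1\beta}+2\tau r\,(r^2t)^{-\frac1\beta}\le3\tau\qquad\text{for }r^{\beta-2}\le t\le1.$$
By Lemma \ref{stay}, $d(v_t)\le\eps$ in this range of $t$. Apply Lemma \ref{wedge} to $v$ in $W_1$, at $t=Cr^{\beta-2}$. With \eqref{triv} and \eqref{first} we obtain
$$2\eps t\ge\cD v(T_ty)\ge c\,t^{\rho/\beta+1/2+\nu}\,r^{2\rho/\beta+2\nu},$$
that is, $r^{\rho+1-\beta/2+\beta\nu}\le C$. As $r\to0$ this contradicts \eqref{nu}.
\end{proof}

\end{document}
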